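\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\nex}{_{\overline{x}}}
\newcommand{\head}[1]{\medskip\noindent{\em #1}}

\begin{document}

\title{A Hilton--Milner theorem for the random Kneser graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
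Reveal the edges of the Kneser graph $K(n,k)$ in random order, and let $\delta$ be the least number of neighbors that a vertex outside a star currently has in that star. We show, for all $2\le k<n/2$, that a.s., at every step with $\delta\ge1$, the largest independent sets not contained in a star have size exactly $\binom{n-1}{k-1}+1-\delta$. This fully answers a question of Balogh, Krueger and Luo, and it contains the known threshold and hitting time versions of the Erd\H{o}s--Ko--Rado Theorem.

We also find the second term of the independence number far below the threshold. For example, a.s.\ $\alpha(K_p(2k+1,k))=\binom{2k}{k-1}+(1+o(1))\binom{2k}{k}(1-p)^k$ when $Ck^{-1}\log k\le p\le 3/4-\eps$.
\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado Theorem is known to survive the random deletion of many of its constraints, and the moment at which it fails is now well understood. This paper concerns what happens on either side of that moment.

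For $2\le k<n/2$, let $\K=\binom{[n]}{k}$. The {\em Kneser graph} $K(n,k)$ joins two members of $\K$ when they are disjoint, and $K_p(n,k)$ keeps each of its edges independently with probability $p$. The {\em stars} are the families $\K_x=\{A\in\K:x\in A\}$, and a family contained in no star is {\em nontrivial}. Put
\[
M=\binom{n-1}{k-1},\qquad N=\binom{n-1}{k},\qquad D=\binom{n-k-1}{k-1}.
\]
Thus a star has $M$ members, and each of the $N$ other vertices has $D$ neighbors in it. For a spanning subgraph $G$ of $K(n,k)$, let $\alpha(G)$ be the independence number and $\alpha^*(G)$ the largest size of a nontrivial independent set. The theorems of Erd\H{o}s, Ko and Rado \cite{EKR} and of Hilton and Milner \cite{HM} say that $K(n,k)$ has $\alpha=M$ and $\alpha^*=M+1-D$. Call $G$ {\em EKR} if $\alpha^*(G)<M$, that is, if its maximum independent sets are the stars. Throughout, $k=k(n)$ is arbitrary, ``a.s.'' means with probability tending to 1 as $n\to\infty$, and logarithms are natural.

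Bollob\'as, Narayanan and Raigorodskii \cite{BNR} asked when $K_p(n,k)$ is EKR. The answer is that there is a sharp threshold at
\[
p_0=\begin{cases}D^{-1}\log(nN)&\text{if $n\ge 2k+2$,}\\ 3/4&\text{if $n=2k+1$.}\end{cases}
\]
This was shown for $k=o(n^{1/3})$ in \cite{BNR} and, after work of Balogh, Bollob\'as and Narayanan \cite{BBN}, for $k$ up to a small multiple of $n$ by Das and Tran \cite{DT}. Devlin and Kahn \cite{DK} found the order of the threshold for all $n\ge2k+2$ and bounded it away from 1 for $n=2k+1$. Balogh, Krueger and Luo \cite{BKL} then proved the sharp result in general.

The obstruction behind $p_0$ is local. For $x\notin A$, let $\Gamma_x(A)$ be the set of $G$-neighbors of $A$ in $\K_x$, and let
\[
\delta(G)=\min\{|\Gamma_x(A)|:A\in\K,\ x\notin A\}.
\]
The family $\h_G(x,A)=\{A\}\cup(\K_x\sm\Gamma_x(A))$ is independent and nontrivial, so always
\begin{equation}\label{trivial}
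\alpha^*(G)\ge M+1-\delta(G).
\end{equation}
In the {\em random Kneser graph process} the edges of $K(n,k)$ arrive one at a time in uniformly random order, and $\delta$ climbs from $0$ to $D$ in steps of one. The following is asked in \cite{BKL}.

\begin{question}\label{Q}
For $1\le \ell\le D$, does the first graph of the process with $\delta=\ell$ a.s.\ have $\alpha^*=M+1-\ell$?
\end{question}

The cases $\ell=1,2$ are the hitting time versions of the Erd\H{o}s--Ko--Rado Theorem. They are proved in \cite{BKL} for $n=2k+1$, with an indication of how to treat $k=o(n)$ and $n-2k=o(n)$. Very recently Yang \cite{Yang} settled the remaining range, $\xi n\le k\le(1/2-\xi)n$ with $\xi>0$ fixed, and in that range answered Question~\ref{Q} for $\ell\le c_\xi n$. (There $D$ is exponential in $n$.) We show that the answer is yes for every $k$ and for all $\ell$ at once.

\begin{thm}\label{MT}
A.s.\ every graph $G$ of the process with $\delta(G)\ge1$ satisfies
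\[
\alpha^*(G)=M+1-\delta(G).
\]
If $k\ge3$, then a.s.\ also, whenever $\delta(G)\ge2$, the largest nontrivial independent sets of $G$ are exactly the families $\h_G(x,A)$ with $|\Gamma_x(A)|=\delta(G)$, unless $k=3$ and $G=K(n,3)$.
\end{thm}

The exception is the familiar one from \cite{HM}: for $k=3$ the families $\T_S=\{A\in\K:|A\cap S|\ge2\}$ with $|S|=3$ are also extremal. For $k=2$ we make no claim about the extremal families.

Since $\delta(K_p(n,k))$ is a minimum of binomial variables, which are independent for fixed $x$, it is easy to estimate. For instance, if $p/p_0\to\infty$ then Theorem~\ref{MT} gives $\alpha^*(K_p(n,k))=M-(1+o(1))pD$ a.s.

\medskip
Our second result concerns the period in which $\delta=0$. Let $\iota_x(G)$ be the number of $A\notin\K_x$ with $\Gamma_x(A)=\emptyset$, and let $\iota(G)=\max_x\iota_x(G)$. The obvious way to beat a star is to add these vertices to it, and this turns out to be essentially the best way.

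\begin{thm}\label{below}
For each $\eps\in(0,1)$ there is a $C$ such that if
\begin{equation}\label{range}
pD\ge C\log\frac{n^2}{k(n-2k)},
\end{equation}
then $G=K_p(n,k)$ a.s.\ satisfies $|\alpha(G)-M-\iota(G)|\le N(1-p)^{(2-\eps)D}$.
\end{thm}

Each $\iota_x$ is binomial with mean $N(1-p)^D$. So if \eqref{range} holds, $pD\to\infty$ and this mean is $\omega(\log n)$, then a.s.
\begin{equation}\label{second}
\alpha(K_p(n,k))=M+(1+o(1))N(1-p)^D .
\end{equation}
For $n=2k+1$ this is the formula in the abstract. When the error bound is less than 1 we get $\alpha=M+\iota$ exactly. This happens for $n=2k+1$ and any fixed $p>1/2$, and also for $n\ge2k+2$, $k\to\infty$ and $p\ge(1/2+\eps)p_0$. For comparison, Pokhachevskiy and Raigorodskii \cite{PR} show, for $n\ge32k^3$, that the first order statement $\alpha\sim M$ has a threshold of order $M^{-1}\log(n/k)$. The extent to which \eqref{range} is needed is discussed at the end of the paper.

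\medskip
Our starting point is the pair of bounds on numbers of disjoint pairs proved in \cite{DK} and \cite{DT}. Like \cite{BKL} and \cite{Yang}, we break the difference between an independent set and a star into connected pieces. Yang counts such pieces through their spanning trees in the random graph. We do this too, but it is too wasteful when $k$ is near $n/2$, and there we combine it with Karger's method of counting cuts by random contraction \cite{Karger}. For small $k$ and large $p$ the families of interest can be much smaller than stars, and we handle them with the spread approximations of Kupavskii and Zakharov \cite{KZ}. The earlier upper bounds on thresholds and hitting times are not used.

\section{Proofs}

{\em Notation.} We assume $n$ is large, write $n=2k+c$ and $K=K(n,k)$, and set
\[
\rho=\frac NM=1+\frac ck,\qquad \sigma=\frac{k-1}{n-k-1},\qquad \Lambda=\frac{n^2}{kc},\qquad L=\log(nN).
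\]
Note that $\Lambda\ge\max\{8,\rho,2n/c\}$. For $\f\sub\K$, let $\f_x=\f\cap\K_x$ and $\f\nex=\f\sm\K_x$, and call $|\f_x|$ the {\em degree} of $x$. Edge counts $e(\f)$ and $e(\A,\B)$ always refer to $K$. We give the edges of $K$ independent uniform labels from $[0,1]$ and let $G_t$ consist of those with label at most $t$. Then $G_t$ is distributed as $K_t(n,k)$, and it runs through the process as $t$ grows.

Let $H_x$ be the bipartite graph of the edges of $K$ between $\K\nex$ and $\K_x$. Its degrees on these two sides are $D$ and $\rho D$. If $A,A'\in\K\nex$ and $|A'\sm A|=h$, then the number of their common neighbors in $H_x$ is
\begin{equation}\label{codeg}
\tbinom{n-k-1-h}{k-1}\le(1-\sigma)^hD .
\end{equation}

A {\em configuration} is a triple $(x,\A,\B)$, with $\emptyset\ne\A\sub\K\nex$ and $\B\sub\K_x$, such that $x$ has maximum degree in
\[
\f=\A\cup(\K_x\sm\B).
\]
With a configuration we always associate this $\f$ and the numbers
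\[
a=|\A|,\qquad b=|\B|,\qquad w=e(\f)/D.
\]
Shrinking $\A$ (to a nonempty set) or $\B$ gives another configuration. A configuration is a {\em cluster} of $G$ if $\f$ is independent in $G$ and the bipartite graph $G[\A,\B]$ is connected. These two requirements involve disjoint sets of edges.

Suppose $\f$ is independent in $G$, the element $x$ has maximum degree in $\f$, and no further member of $\K_x$ can be added to $\f$ without creating an edge. Then the components of $G[\f\nex,\K_x\sm\f]$ are clusters $(x,\A_i,\B_i)$, and
\begin{equation}\label{decomp}
|\f|=M-\sum_i(b_i-a_i).
\end{equation}

Let $p_1=0.99p_0$. Let $p_2=1$ if $k\ge3$, and $p_2=1-n^{-0.9}$ if $k=2$. Most of our work goes into the following statement.

\begin{lemma}\label{ML}
A.s., for every $t\in[p_1,p_2]$, each cluster of $G_t$ with $a\ge2$ has $b-a\ge\delta(G_t)$, unless $k=3$ and $G_t=K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{MT}, apart from the case $k=2$, $t>p_2$]
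The easy half of the threshold theorem says that a.s.\ $\delta(G_{p_1})=0$ (see \cite{BNR,DT} or \cite[Section 1]{BKL}), and the case $k=3$, $G_t=K$ is covered by \cite{HM}. So let $G=G_t$ satisfy the conclusion of the lemma, with $\delta=\delta(G)\ge1$. Apply \eqref{decomp} to a largest nontrivial independent set $\f$. The sum is nonempty, and by \eqref{trivial} it is at most $\delta-1$. A term with $a_i=1$ is at least $\delta-1\ge0$, and any other term is at least $\delta$. So the sum equals $\delta-1$. If $\delta\ge2$ there is just one term, it has $a_i=1$, and $\f$ is of the stated form.
\end{proof}

The proof of Lemma~\ref{ML} uses three propositions. The first bounds $w$ from below. Set
\[
\psi(a)=\frac an\Bigl(c+\log\frac Na\Bigr)\qquad(1\le a\le N).
\]
If $\psi(a)<a/10$, then $c<n/10$ and $a>Ne^{-n/10}$. In that case $N\ge e^{0.6n}$ and $D\le2^{n-k}\le e^{0.4n}$, so $\psi(a)\ge a/n\ge nD$. Thus
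\begin{equation}\label{dich}
\psi(a)\ge\min\{a/10,\,nD\}.
\end{equation}

We quote two facts about a family $\f\sub\K$ of size $M$ and maximum degree $M-a<M$. For an absolute constant $\vt_0>0$,
\[
e(\f)\ge\vt_0\frac cn Da,\qquad\text{and, if $k>6c$,}\qquad e(\f)\ge\frac{\vt_0}{k}Da\log\frac Na .
\]
The first is the removal lemma of \cite{DT}, in the form given in \cite[Theorem 2.6]{BKL}. The second is the main lemma of \cite{DK}. If $k\le6c$ then $\log N\le n\le13c$. Hence there is an absolute $\vt\in(0,1/2]$ such that, for all $n$ and $k$,
\begin{equation}\label{known}
e(\f)\ge\vt D\psi(a).
\end{equation}

\begin{prop}\label{edges}
For any configuration, with $r=\max\{b-a,0\}$,
\[
w\ge\vt\psi(a)-\min\Bigl\{r,\ a\sqrt{(r/D)(1/a+1-\sigma)}\Bigr\}.
\]
For fixed $k$ the same holds with $(1/2-o(1))a$ in place of $\vt\psi(a)$.
\end{prop}

\begin{proof}
Suppose first that $a=b$. The first assertion is then \eqref{known}. For fixed $k$ we have $D\sim M$, so $e(\f)\ge a(D-a)$ gives the second assertion if $a\le M/2$. For $a>M/2$, consider the elements of degree at least $n^{-1/3}M$. There are at most $kn^{1/3}$ of them, and any two lie together in $O(M/n)$ sets, so their degrees sum to at most $(1+o(1))M$. Therefore
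\[
M^2-2e(\f)\le\sum_y|\f_y|^2\le(1+o(1))M(M-a)+kn^{-1/3}M^2,
\]
and $e(\f)\ge(1/2-o(1))aM$.

If $b=0$ then $w\ge a\ge\psi(a)/2$. If $a>b\ge1$, replace $\A$ by a random $b$-element subset. Each edge in $\f$ has an end in $\A$, so it survives with probability at most $b/a$. Since $\psi(a)/a$ is decreasing, both assertions follow from the case $a=b$.

If $a<b$, let $\R$ consist of $r$ members of $\B$ with the fewest $K$-neighbors in $\A$. Passing to $(x,\A,\B\sm\R)$ brings us to the case $a=b$ and increases $e(\f)$ by $e(\A,\R)$. Now $e(\A,\R)\le(r/b)aD\le rD$, while Cauchy--Schwarz and \eqref{codeg} give $e(\A,\R)^2\le r(aD+a^2(1-\sigma)D)$.
\end{proof}

We next count connected configurations. Let $d=pD\ge3$. There are at most $4^s$ rooted trees on $s$ vertices, up to isomorphism. Embedding them in $H_x$ vertex by vertex, with the root in $\K\nex$, shows that for given $x,a,b$,
\begin{equation}\label{trees}
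\sum_{\A,\B}\Pr(G_p[\A,\B]\text{ is connected})\le 4^{a+b}Nd^{\,b}(\rho d)^{a-1}\le N\rho^a(4d)^{a+b}.
\end{equation}
When $c$ is small, $w$ may be far smaller than $a$, and we need a bound in which the exponent is of order $w$.

\begin{prop}\label{count}
Fix $x$, and let $d=pD\ge3$ and $W\ge1$. Summing over configurations $(x,\A,\B)$ with $\max\{w,\,ca/n,\,b-a\}\le W$, we have
\[
\sum\Pr(G_p[\A,\B]\text{ is connected})\le N(\Lambda d)^{90W}.
\]
\end{prop}

\begin{proof}
There are at most $(\Lambda W)^2\le\Lambda^{2W}$ possibilities for $(a,b)$. Fix one, and put $s=a+b\le(2n/c+1)W$ and $\beta=7W$. If $s\le\beta$, then \eqref{trees} is at most $N(\Lambda d)^{14W}$. So assume $s>\beta$. This forces $c<n/3$, whence $\rho<2$ and $c/k<3c/n$. The set $\partial S$ of edges of $H_x$ leaving $S=\A\cup\B$ then satisfies
\[
|\partial S|=2e(\A,\K_x\sm\B)+D(\rho b-a)\le D\bigl(2w+(c/k)a+\rho(b-a)\bigr)\le\beta D .
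\]
The graph $H_x$ is connected and edge-transitive. The connectivity of such a graph equals its minimum degree \cite{Watkins}, so every cut of $H_x$ has at least $D$ edges.

Independently of $G_p$, we run $T=\lceil6\log(s/\beta)\rceil$ rounds, in each of which every edge of $H_x$ is selected independently with probability $1-e^{-1/D}$. Call the components formed by the edges selected so far {\em blocks}. We claim that, for each $S$ as above,
\begin{equation}\label{blocks}
\Pr(S\text{ is a union of at most $6\beta$ final blocks})\ge\tfrac12e^{-T\beta}.
\end{equation}
With probability at least $e^{-T\beta}$ no edge of $\partial S$ is ever selected. Condition on this, and let $J_i$ be the number of blocks in $S$ after $i$ rounds. At most $2\beta$ of them meet more than $D/2$ edges of $\partial S$. So at least $J_i-2\beta$ of them send $D/2$ or more edges to other blocks in $S$, and each of these takes part in a merger in the next round with probability at least $1-e^{-1/2}>1/3$. The number of blocks falls by at least half the number that take part in mergers. Thus $\E[J_{i+1}-2\beta]\le\frac56\E[J_i-2\beta]$, so $\E J_T\le2\beta+se^{-T/6}\le3\beta$. Markov's inequality gives \eqref{blocks}.

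Now fix the final blocks. Suppose $S$ is a union of $i+1$ of them and $G_p[\A,\B]$ is connected. Choose a root in $\A$, and $i$ edges of $G_p[\A,\B]$ that join these blocks in a tree. List, in a fixed order, the edges of $H_x$ meeting the root's block, and scan the list. Whenever a tree edge leading to a new block is reached, mark it and append the edges meeting that block. The list never has more than $2sD$ entries, and the root and the marked positions determine both $S$ and the $i$ edges. So the expected number of such $S$ with $i\le6\beta$ is at most
\[
N\sum_{i\le6\beta}\binom{2sD}{i}p^i\le N\sum_{i\le6\beta}\frac{(2sd)^i}{i!}\le N\Bigl(\frac{2esd}{6\beta}\Bigr)^{6\beta}\le N(sd/\beta)^{6\beta}.
\]
By \eqref{blocks}, the pair $(a,b)$ therefore contributes at most
\[
2e^{T\beta}N(sd/\beta)^{6\beta}\le N(sd/\beta)^{12\beta}\le N(\Lambda d)^{84W}.\qedhere
\]
\end{proof}

The third proposition is for small $k$. Say a family is {\em $m$-split} if there is a $U\sub[n]$ such that $U$ and $[n]\sm U$ each contain at least $m$ of its members. (For fixed $m$ and $k$, families that are not $m$-split are studied in \cite{GMNPV}; we need both parameters to grow.) Let $R=\binom{n-2}{k-2}$.

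\begin{prop}\label{structure}
Let $3\le k=O(\sqrt n)$ and $m=O(k\log n)$. If $\f\sub\K$ is not $m$-split, then all but $o(R)$ of its members lie in a single star or in a single family $\T_S$ with $|S|=3$.
\end{prop}

\begin{proof}
A nonempty family $\LL$ is {\em $\lambda$-spread} if each set $T$ is contained in at most $\lambda^{-|T|}|\LL|$ of its members. We use the spread lemma (\cite{FKNP}, sharpening \cite{ALWZ}): for an absolute constant $C_0$, if $\LL$ is $\lambda$-spread and its members have size at most $k$, then a binomial random set of density $C_0\lambda^{-1}\log k\le1$ contains a member of $\LL$ with probability at least $1/2$.

Let $\kappa=k/n$ and $\lambda=\kappa^{-1/10}=n^{\Omega(1)}$. Following \cite{KZ}, start with $\g=\f$ and repeat the following step while $|\g|>\kappa^{5/2}\binom nk$. Take a maximal set $S$ that is contained in at least $\lambda^{-|S|}|\g|$ members of $\g$, record $S$ and $\LL_S=\{A\sm S:S\sub A\in\g\}$, and delete those members from $\g$. By maximality, $\LL_S$ is $\lambda$-spread. Since $S$ lies in at most $\kappa^{|S|}\binom nk$ members of $\K$, we have $0.9|S|<5/2$, so $|S|\le2$. At the end only $O(\kappa^{1/2}R)=o(R)$ sets remain.

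Let $U$ be a uniformly random subset of $[n]$, and form $U'$ by keeping each element of $U$ with probability $2\lambda^{-1/2}$. The density of $U'$ is $\omega(\lambda^{-1}\log k)$, so it contains a member of a given $\LL_S$ with probability $1-o(1)$. On the other hand, if $U$ contains fewer than $m$ members of $\LL_S$, then $U'$ contains one with probability at most $m(2\lambda^{-1/2})^{k-2}=o(1)$. So with probability $1-o(1)$ the set $U$ contains $m$ members of $\LL_S$, and the same is true of $[n]\sm U$.

If recorded sets $S,S'$ were disjoint (we allow $S=S'=\emptyset$), then with probability at least $1/16$ we would have $S\sub U$ and $S'\cap U=\emptyset$, and so $\f$ would be $m$-split. Hence the recorded sets are nonempty and pairwise intersecting. Having size at most 2, they share an element or form a triangle.
\end{proof}

\head{Proof of Lemma~\ref{ML}.}
Passing to subsequences, we may assume that $k$ is constant or tends to infinity, and that $k/\sqrt n$ is bounded or tends to infinity. Call a cluster of $G_t$ {\em bad} if $a\ge2$ and $b-a<\delta(G_t)$.

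Let $\eta=(\vt/60)^2$. Since $p_1\ge1/D$, we can divide $[p_1,p_2]$ into $O(L)$ {\em windows} $[p,p']$ with $p'\le2p$, each of which is either {\em early}, meaning $p'(1-\sigma)\le\eta$, or {\em late}, meaning $p(1-\sigma)\ge\eta$. In any one window we may ignore events of probability $e^{-\Omega(L)}$. Fix a window and put $d=pD$. Then
\begin{equation}\label{dbig}
L+\log\rho\le1.9d\qquad\text{and}\qquad\log\rho\le0.35d .
\end{equation}
For $c=1$ this holds because $d\ge0.7425k$ and $L\sim k\log4$. For $c\ge2$ it holds because $d\ge0.99L$ and $\log\rho\le\log n\le(1/3+o(1))L$.

Let $\nu=2d(1-p'(1-\sigma))$. In an early window $\nu\ge1.98d$. In a late window $p\ge\eta$ and $c=(1-\sigma)(n-k-1)\ge\eta n/3$, and
\begin{equation}\label{nu}
\nu\ge\begin{cases}2\eta\sigma D=2\eta\binom{n-k-2}{k-2}&\text{if $k\ge3$,}\\ 2\eta n^{-0.9}D&\text{if $k=2$.}\end{cases}
\end{equation}
In particular, $\nu/L\to\infty$ and $D/L\to\infty$ in late windows.

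\head{Small clusters.}
We first show that, for an absolute $\gamma>0$, we may assume every bad cluster in the window has
\begin{equation}\label{notsmall}
a\ge\gamma\nu .
\end{equation}
A bad cluster contains distinct $A,A'\in\A$ with a common $G_{p'}$-neighbor $B_0\in\K_x$. The expected number of such $(x,A,B_0,A')$ is at most $4nN\rho d^2$. Given these four, let $X$ count the $B\in\K_x\sm\{B_0\}$ for which one of the pairs $AB$, $A'B$ is an edge of $G_p$ and the other is not an edge of $G_{p'}$. Then $X$ is a sum of independent indicators, and it is independent of the two edges at $B_0$. If $A$ and $A'$ have $uD$ common neighbors in $H_x$, then $u\le1-\sigma$ by \eqref{codeg}, so
\[
\E X\ge2(1-u)Dp+2uDp(1-p')-1\ge\nu-1 .
\]
For small enough $\gamma$, Chernoff's bound gives $\Pr(X\le2\gamma\nu)\le e^{-0.98\nu}$. Moreover $4nN\rho d^2e^{-0.98\nu}=e^{-\Omega(L)}$, by \eqref{dbig} in early windows and by $\nu/L\to\infty$ in late ones. So we may assume that $X>2\gamma\nu$ always. At any time $t$ in the window, the sets counted by $X$ lie in the symmetric difference of $\Gamma_x(A)$ and $\Gamma_x(A')$. Hence
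\[
b\ge|\Gamma_x(A)\cup\Gamma_x(A')|\ge\delta(G_t)+X/2,
\]
and \eqref{notsmall} follows.

\head{Heavy clusters.}
Let $Q$ be a large constant, and call a configuration {\em heavy} if
\[
\max\{ca/n,\ b-a,\ d\}\le Qw .
\]
If $k\to\infty$, we may assume that no heavy configuration is a cluster at any time in the window. Indeed, for such a cluster $G_{p'}[\A,\B]$ is connected and $\f$ is independent in $G_p$. These events are independent, and the second has probability at most $e^{-dw}$. Grouping by $j=\lfloor w\rfloor$ and using Proposition~\ref{count}, we bound the probability of a heavy cluster by
\[
\sum_{j\ge d/Q-1}nN(2\Lambda d)^{90Q(j+1)}e^{-dj}\le e^{-d}.
\]
Here we used \eqref{dbig} and $\log(\Lambda d)=o(d)$; the latter holds because $\log n=o(L)$ when $k\to\infty$.

\head{Early windows.}
Chernoff's bound for a single pair $(x,A)$ lets us assume $\delta(G_{p'})\le4d$. A bad cluster then has $a\ge\gamma d$ and $r\le\min\{4d,D\}$, with $r$ as in Proposition~\ref{edges}. So $(r/D)(1/a+1-\sigma)\le4/a+4\eta\le9\eta$, and the term subtracted in that proposition is at most $\min\{D,\vt a/20\}$. By \eqref{dich} we get $w\ge\vt\psi(a)/2$ and $\psi(a)=\Omega(d)$. Since $\psi(a)\ge ca/n$, the cluster is heavy (if $Q$ is large enough), which settles the case $k\to\infty$.

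For fixed $k$, Proposition~\ref{edges} gives $w\ge0.4a$, and we have $b\le a+4d=O(a)$. By \eqref{trees} and \eqref{dbig}, the probability of such a cluster is at most
\[
\sum_{a\ge\gamma d}\ \sum_{b\le a+4d}nN\rho^a(8d)^{a+b}e^{-0.4ad}\le e^{2d}\sum_{a\ge\gamma d}e^{-0.04ad}\le e^{-d}.
\]

\head{Late windows, $k/\sqrt n\to\infty$.}
All graphs in late windows contain $G_\eta$, and since $D/L\to\infty$, a.s.\ $\delta(G_\eta)\ge\eta D/2$. Consider a bad cluster, and let $C_1=6/(\vt\eta)$. If $a\ge C_1D$, then $\vt\psi(a)\ge\vt ca/n\ge2D$. Proposition~\ref{edges} then gives $w\ge\vt\psi(a)/2\ge D$, and the cluster is heavy. So we may assume $a<C_1D$, and hence $b<(C_1+1)D$.

Let $h=\lceil\sqrt n\,\rceil=o(k)$. For given $A$, the number of $A'\in\K$ with $|A'\sm A|<h$ is at most $(en/h)^{2h}=\exp[o(k\log(en/k))]$. On the other hand, \eqref{nu} and \eqref{notsmall} give
\[
a=\Omega\bigl((1+c/k)^{k-2}\bigr)=\exp[\Omega(k\log(en/k))].
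\]
So for any fixed $j$ we can greedily choose $j$ members of $\A$, any two of which satisfy $|A'\sm A|\ge h$. Since $\sigma h\to\infty$, \eqref{codeg} shows that any two of them have $o(D)$ common neighbors in $\K_x$. Thus $b\ge j\eta D/2-o(D)$, which is a contradiction for large $j$.

\head{Late windows, $k=O(\sqrt n)$.}
Let $m=\lceil3\eta^{-1}k\log n\rceil$. The probability that some independent set of $G_\eta$ is $m$-split is at most $n^{2km}e^{-\eta m^2}=o(1)$. So we may assume that the family $\f$ of a bad cluster is not $m$-split.

Suppose $k=2$. By \eqref{nu} and \eqref{notsmall}, $a=\Omega(n^{0.1})$, so $a>7m^2$. Let $U$ be the union of $m$ members of $\A$. If $|\f_x|\ge3m$, then $m$ members of $\f_x$ avoid $U$. Otherwise all degrees are below $3m$, so fewer than $6m^2$ members of $\f$ meet $U$. In either case $\f$ is $m$-split, a contradiction.

Suppose $k\ge3$. Then $\binom{n-k-2}{k-2}=\Omega(R)$, so $\min_y|\f\sm\K_y|=a=\Omega(R)$. By Proposition~\ref{structure}, $|\f\sm\T_S|=o(R)$ for some $3$-set $S$, and so $|\f|\le(3+o(1))R$. But the cluster is bad, so
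\begin{equation}\label{size}
|\f|\ge M+1-\delta(G_t)\ge M+1-D=1+\sum_{i=1}^k\binom{n-1-i}{k-2}.
\end{equation}
For $k\ge4$ this is at least $(4-o(1))R$, a contradiction.

For $k=3$ the right side of \eqref{size} is $3n-8=|\T_S|$, so $|\T_S\sm\f|=o(n)$. Each vertex outside $\T_S$ has at least $n-5$ neighbors in $\T_S$ in $K$. So a.s., for all $S$, each such vertex has at least $\eta n/2$ neighbors in $\T_S$ in $G_\eta$. It follows that $\f\sub\T_S$. Then \eqref{size} forces $\delta(G_t)=D$, that is, $G_t=K$. \qed

\head{Proof of Theorem~\ref{MT} for $k=2$ and $t>p_2$.}
Here $M+1-\delta=3+D-\delta$. Regard a nontrivial independent set $\f$ of $G_t$ as a graph with $f$ edges, $v$ nonisolated vertices and maximum degree $\Delta$, attained at $x$. Let $a=f-\Delta$. We must show that $f\le3+D-\delta(G_t)$. This is clear if $a=1$ or $f\le3$, so assume $a\ge2$ and $f\ge4$.

Since $n^{12}(1-p_2)^{14}\to0$, a.s.\ no independent set of $G_{p_2}$ contains six disjoint edges, or two edges together with a seven-edge star disjoint from both. Hence $\Delta\le10$ and $f\le100$, and it is enough to treat a single isomorphism type.

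We claim that $e(\f)\ge\max\{f-3,v-2\}$. If $\Delta\ge3$, counting the disjoint pairs that include an edge at $x$ gives $e(\f)\ge a(\Delta-2)+(v-\Delta-1)$, and the claim follows from $a(\Delta-2)\ge f-3\ge\Delta-1$. If $\Delta\le2$, then $v\ge f$ and $e(\f)=\binom f2-(2f-v)\ge v-2$.

Using the first bound of the claim when $v<f$ and the second when $v\ge f$, we get $v(f-3)<fe(\f)$. So we can fix $\theta$ with
\[
\max\{1,\,v/e(\f)\}<\theta<f/(f-3).
\]
Let $t_0=1-n^{-\theta}$. The expected number of copies of $\f$ that are independent in $G_{t_0}$ is $o(1)$, which disposes of the times $t\ge t_0$.

For $t<t_0$ it is enough to show that a.s.\ $D-\delta(G_{t_0})\ge f-3$. Split $[n]$ into nearly equal parts $V_1,V_2,V_3$. For $A\in\binom{V_1}2$ and $y\in V_2$, consider the event that $A$ is nonadjacent in $G_{t_0}$ to at least $f-3$ of the sets $\{y,z\}$ with $z\in V_3$. These $\Omega(n^3)$ events are independent, and each has probability $\Omega(n^{(1-\theta)(f-3)})$. Since $3+(1-\theta)(f-3)>0$, a.s.\ one of them occurs. \qed

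\head{Proof of Theorem~\ref{below}.}
We may assume $p<1$. Let $d=pD$ and $\zeta=(1-p)^D\le e^{-d}$. Take $C\ge8/\eps$ so large that \eqref{range} implies $d\ge3$ and
\begin{equation}\label{Cbig}
(\Lambda d)^{91/\vt}\le e^{\eps d/20}\le\zeta^{-\eps/20}.
\end{equation}
Let $\alpha_x$ be the largest size of an independent set of $G$ in which $x$ has maximum degree, and let $Y_x=\alpha_x-M-\iota_x$. Since $\alpha=\max_x\alpha_x$, it suffices to show, for each $x$, that
\begin{equation}\label{goal}
\Pr(|Y_x|>N\zeta^{2-\eps})=o(1/n).
\end{equation}

Let $Z$ be the sum of $a$ over the clusters $(x,\A,\B)$ with $a\ge2$ and $b<a$. Let $Z'$ be the number of edges of $G$ among the vertices counted by $\iota_x$. Then $Y_x\le Z$ by \eqref{decomp}. Also $Y_x\ge-Z'$, since we can add those vertices to $\K_x$ and delete one end of each edge. Clearly $\E Z'\le N\rho d\zeta^2$.

A configuration with $a\ge2$ and $b<a$ has $w\ge\vt\psi(a)\ge\vt ca/n$, by Proposition~\ref{edges}. It also has $w\ge w_0:=2-\eps/4$. This follows from \eqref{dich} if $a\ge20/\vt$, and from $e(\f)\ge a(D-b)$ and $D\to\infty$ otherwise. For those with $w_0+j\le w<w_0+j+1$ we apply Proposition~\ref{count} with $W=(j+3)/\vt$, noting that $a\le\Lambda W\le\Lambda^W$. With \eqref{Cbig} this gives
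\[
\E|Y_x|\le N\rho d\zeta^2+\sum_{j\ge0}N(\Lambda d)^{91(j+3)/\vt}\zeta^{w_0+j}\le3N\zeta^{2-0.4\eps}\le N\zeta^{2-\eps/2}.
\]

If $\zeta^{\eps/2}\le n^{-2}$, then \eqref{goal} follows from Markov's inequality. Otherwise $\zeta>n^{-4/\eps}$, so $d<(4/\eps)\log n$. Then \eqref{range} gives $n/k\le\Lambda<\sqrt n$, so $N$ grows faster than any power of $n$. Adding an edge to $G$ lowers each of $\alpha_x$ and $\iota_x$ by 0 or 1. (For $\alpha_x$, delete an end of the edge that lies outside $\K_x$.) The Efron--Stein inequality therefore gives $\mathrm{Var}\,Y_x\le p\,e(\K)\le N\rho d$. Since $|\E Y_x|\le N\zeta^{2-\eps}/2$, Chebyshev's inequality bounds the probability in \eqref{goal} by $4\rho d/(N\zeta^4)=n^{O(1)}/N$. \qed

\medskip
Finally, a hypothesis of the order of \eqref{range} is necessary when $k=o(n)$. Take $pD=\frac12\log(n/k)$. The least eigenvalue of $K$ is $-D$ \cite{Lovasz}, which gives $2e(\f)\ge D|\f|(|\f|/M-1)$ for every $\f\sub\K$. A union bound over families of size $7M$ then shows that a.s.\ $\alpha<7M$, whereas $\iota\sim N(1-p)^D=\omega(M)$. When $k\sim n/2$ we do not know whether the factor $n/(n-2k)$ in \eqref{range} is needed. In particular, we leave open whether \eqref{second} holds for $n=2k+1$ in the range $1/k\ll p\le Ck^{-1}\log k$.

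\end{document}
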